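\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\ret}{\sqsubseteq}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short construction of a minimal Kurepa line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamei Ramandi proved the consistency of a Kurepa line which has no Aronszajn
suborder and whose dense $\aleph_2$-dense suborders are all isomorphic to it.
We give a short self-contained proof, forcing directly with countable linear
orders and increasing maps. The line we obtain is also a minimal Kurepa line.
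\end{abstract}

\maketitle

\section{Introduction}

A linear order is \emph{$\kappa$-dense} if it has no first or last point and
exactly $\kappa$ points lie between any two of its points. By Cantor's theorem
there is just one $\aleph_0$-dense order type. For sets of reals, Baumgartner
obtained a version one cardinal higher.

\begin{thm}[\cite{Baumgartner}]
If $\ZFC$ is consistent, then it has a model in which the $\aleph_1$-dense
subsets of $\mathbb{R}$ all have the same order type.
\end{thm}

A \emph{Kurepa line} is a linear order of size $\aleph_2$ and density
$\aleph_1$ in which every countable set has countable closure. It is
\emph{minimal} if it embeds into each of its Kurepa suborders. An uncountable
linear order is \emph{Aronszajn} if it contains no copy of $\omega_1$, of the
reverse order $\omega_1^*$, or of an uncountable set of reals. Lamei Ramandi
found the following counterparts of Baumgartner's theorem.

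\begin{thm}[\cite{line}]\label{main}
If $\ZFC$ is consistent, then it has a model with an $\aleph_2$-dense Kurepa
line $K$ such that every dense $\aleph_2$-dense suborder of $K$ is isomorphic
to $K$, and no suborder of $K$ is Aronszajn.
\end{thm}

\begin{thm}[\cite{line}]\label{min}
If $\ZFC$ is consistent, then it has a model with a minimal Kurepa line none
of whose suborders is Aronszajn.
\end{thm}

We give a simpler proof of Theorem \ref{main}. A short additional argument
shows that the same line, in the same model, witnesses Theorem \ref{min}.

The proof in \cite{line} builds on \cite{tree} and \cite{scattered}. It works
with the branches of a generic Kurepa tree, and a condition for adding an
isomorphism carries a map on levels of the tree together with a compatible map
on branches. The iteration is controlled by three preservation theorems from
\cite{tree} and by an analysis of generic extensions of isomorphic elementary
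submodels. Minimality requires a further forcing, which adds a subtree.

Here there is no tree. The line is approximated by countable linear orders,
with one rule: each new point must have a neighbor among the old points, that
is, an old point from which no other old point separates it. With this rule an
increasing map extends one point at a time, as in Cantor's proof, and the
union of a generic sequence of conditions is again a condition. The chain
condition becomes a $\Delta$-system argument about the conditions themselves.
The same rule excludes Aronszajn suborders. No preservation theorem for
iterations and no auxiliary forcing is needed.

Several ideas come from earlier work. From \cite{line} we keep the plan of
adding a line and then its automorphisms in $\omega_3$ steps, the restriction
of each point to $\aleph_1$ possible images, and the amalgamation that puts
each point just below its copy \cite[Lemma 3.12]{line}. Cutting sets into
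small dense pieces, which the isomorphism must match, goes back to
\cite{Baumgartner}. The neighbor rule says that the old order is a retract of
the new one. Chains of countable retracts were studied by Kalenda and Kubi\'s
\cite{KK} and by Kubi\'s \cite{Kubis}, and having a neighbor is a form of the
capturing of Ishiu and Moore \cite{IM}. Passing to conditions whose
coordinates are all equally far developed is a standard device; Krueger
\cite[Section 6]{Krueger} uses it for an iteration that builds a Kurepa tree.

\section{Preliminaries}

An \emph{interval} is the set of points strictly between two distinct points,
its \emph{end points}. \emph{Increasing} means strictly increasing. Linear
orders carry the order topology. For a relation $R$ we write
$R(x)=\{y:(x,y)\in R\}$.

The ground model $V$ satisfies $\GCH$. Besides the basic theory of forcing we
use two textbook facts \cite{Kunen}. First, under $\CH$, every
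$\omega_2$-sequence of countable sets has a subsequence of length $\omega_2$
that forms a $\Delta$-system. Second, an $\aleph_2$-cc poset that preserves
$\omega_1$ preserves all cardinals, and every name for a set of at most
$\aleph_1$ elements of $V$ is forced to be contained in a fixed set of size
$\aleph_1$ from $V$.

\begin{defn}
Let $A$ be a suborder of a linear order $B$. A \emph{neighbor} of
$y\in B\setminus A$ in $A$ is a point $x\in A$ such that no point of $A$ lies
strictly between $x$ and $y$. We call $A$ a \emph{retract} of $B$, and write
$A\ret B$, if every point of $B\setminus A$ has a neighbor in $A$.
\end{defn}

\begin{lem}\label{retract}
The relation $\ret$ has the following properties.
\begin{itemize}
\item[(a)] It is transitive.
\item[(b)] If $A\ret B$ or $A=\emptyset$, and $y\in B$, then
$A\cup\{y\}\ret B$.
\item[(c)] Each member of a $\ret$-directed family is a retract of the union
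of the family.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $A\ret B\ret C$. It suffices to consider $z\in C\setminus B$. Let $y$
be a neighbor of $z$ in $B$. If $y\in A$ we are done. Otherwise let $x$ be a
neighbor of $y$ in $A$. A point strictly between $x$ and $z$ is equal to $y$,
or lies strictly between $x$ and $y$, or lies strictly between $y$ and $z$. So
it is not in $A$.

(b) The case $A=\emptyset$ is clear. Otherwise let
$z\in B\setminus(A\cup\{y\})$ have neighbor $x$ in $A$. If $y$ is strictly
between $x$ and $z$, then $y$ is a neighbor of $z$ in $A\cup\{y\}$. If not,
then $x$ is.

(c) Given a member $A$, each point of the union lies in some member $A'$ with
$A\ret A'$.
\end{proof}

A nonempty subset $X$ of a linear order is \emph{thick} if every interval with
an end point in $X$ contains $\aleph_2$ points of $X$.

\begin{lem}\label{slice}
Let $L$ be a linear order of size $\aleph_2$ with no first or last point, and
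suppose that a set $D$ of size $\aleph_1$ meets every interval of $L$. Then
every thick $X\subseteq L$ has a partition $\Seq{X_\xi:\xi<\omega_2}$ into
sets of size at most $\aleph_1$, each of which meets every interval that $X$
meets.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the family of intervals that meet $X$ and have both end
points in $D$. Then $|\mathcal I|\le\aleph_1$, each member of $\mathcal I$
contains $\aleph_2$ points of $X$, and every interval meeting $X$ includes a
member of $\mathcal I$. Enumerate $X$ in type $\omega_2$ and choose the sets
$X_\xi$ recursively. At step $\xi$ at most $\aleph_1$ points have been used.
Put into $X_\xi$ an unused point of $X\cap I$ for each $I\in\mathcal I$, and
also the $\xi$th point of $X$ if it is unused.
\end{proof}

\begin{defn}
In $V$, let $W=\omega_2\times\omega_1$ and $W_\xi=\{\xi\}\times\omega_1$ for
$\xi<\omega_2$. Let $Q$ be the set of linear orders whose underlying set is a
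nonempty countable subset of $W$. A condition $b$ extends $a$ if $a\ret b$.
\end{defn}

\begin{lem}\label{generic}
Let $G\subseteq Q$ be generic and let $L$ be the union of the orders in $G$.
Then $L$ is a linear order on $W$ with no first or last point, and:
\begin{itemize}
\item[(a)] every member of $G$ is a retract of $L$;
\item[(b)] every $W_\xi$ meets every interval of $L$;
\item[(c)] if $c\subseteq W$ is a countable set of $V$, then $c$ has no limit
point in $L$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from Lemma \ref{retract}(c). A condition can be extended by
inserting countably many new points immediately before or after one of its
points, since that point is a neighbor of all of them. Given $x\in W$, $\xi$
and $c$, first extend a condition so that it contains $c\cup\{x\}$. Then
insert new points $u,v\in W_\xi$ immediately before and after $x$. By
genericity, $x\in L$ and there are $u,v\in W_\xi$ such that
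\[
u<x<v \quad\text{and}\quad [u,v]\cap c\subseteq\{x\}.
\]
This gives all the remaining claims. For (b), given an interval $(x,y)$, take
$c=\{y\}$.
\end{proof}

\section{Proof of theorems}

We force automorphisms and self-embeddings of $L$ whose graphs lie inside
prescribed relations. The next definition is made in any extension of $V$
that contains $L$.

\begin{defn}
A nonempty relation $R\subseteq W\times W$ is \emph{admissible} if for every
$x\in W$:
\begin{itemize}
\item $R(x)$ and $R^{-1}(x)$ have size at most $\aleph_1$, and
\item $R(x)$ meets every interval of $L$ that has an end point in $\ran(R)$.
\end{itemize}
It is \emph{doubly admissible} if both $R$ and $R^{-1}$ are admissible.
\end{defn}

By Lemma \ref{generic}(b), the relation $E=\bigcup_\xi(W_\xi\times W_\xi)$ is
doubly admissible. The even coordinates of our forcing will add automorphisms.
The odd coordinates will add embeddings, and are needed only for Theorem
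\ref{min}.

In $V$ we have $|H_{\omega_3}|=\aleph_3$. Fix a list
$\Seq{\tau_i:i<\omega_3}$ in which each element of $H_{\omega_3}$ occurs at
unboundedly many even and unboundedly many odd indices. For a set $\tau$ and a
filter $G$ put
\[
\tau[G]=\{w\in W\times W:(w,p)\in\tau\text{ for some }p\in G\}.
\]

\begin{defn}\label{P}
We define posets $P_\alpha$ for $\alpha\le\omega_3$, and $P_i$-names
$\dot R_i$ for $i<\omega_3$, by recursion. A condition in $P_\alpha$ is a pair
$p=(a_p,\Seq{f_{p,i}:i\in s_p})$, where $a_p\in Q$, the set
$s_p\subseteq\alpha$ is countable, and for each $i\in s_p$:
\begin{enumerate}
\item $f_{p,i}$ is an increasing map from a retract of $a_p$ into $a_p$, and
if $i$ is even then its range is also a retract of $a_p$;
\item $p\rest i:=(a_p,\Seq{f_{p,j}:j\in s_p\cap i})$ belongs to $P_i$ and
forces $f_{p,i}\subseteq\dot R_i$.
\end{enumerate}
Put $f_{p,i}=\emptyset$ for $i\notin s_p$. We let $q\le p$ if $a_p\ret a_q$
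and $f_{p,i}\subseteq f_{q,i}$ for all $i$.

For a generic $G_i\subseteq P_i$, let $L=\bigcup_{p\in G_i}a_p$. In $V[G_i]$,
let $R_i=\tau_i[G_i]$ if $i$ is odd and this relation is admissible, or if $i$
is even and it is doubly admissible. Otherwise let $R_i=E$. We take $\dot R_i$
to be a name for $R_i$.
\end{defn}

We identify $P_0$ with $Q$. If $i\le\alpha$, then $P_i\subseteq P_\alpha$, and
$p\rest i\in P_i$ for all $p\in P_\alpha$. Below, (1) and (2) refer to the
clauses of Definition \ref{P}.

\begin{lem}\label{union}
Let $S\subseteq P_\alpha$ be countable, and let $a\in Q$ satisfy $a_p\ret a$
for all $p\in S$. Define $q$ by
\[
a_q=a,\qquad s_q=\bigcup_{p\in S}s_p,\qquad f_{q,i}=\bigcup_{p\in S}f_{p,i}.
\]
If $q$ satisfies \textup{(1)} at every $i\in s_q$, then $q$ is a condition in
$P_\alpha$ extending every member of $S$.
\end{lem}

\begin{proof}
We check (2) by induction on $i\in s_q$. By the induction hypothesis,
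$q\rest i\in P_i$. For each $p\in S$ it extends $p\rest i$, and so forces
$f_{p,i}\subseteq\dot R_i$. Hence it forces $f_{q,i}\subseteq\dot R_i$.
\end{proof}

By Lemma \ref{retract}(a), clause (1) is automatic at any $i\in s_q$ where
$f_{q,i}$ equals one of the maps $f_{p,i}$. In particular, if $p\in P_\alpha$,
$i\le\alpha$, and $r\in P_i$ extends $p\rest i$, then Lemma \ref{union} with
$a=a_r$ gives a common extension of $r$ and $p$. Thus $P_i$ is a complete
suborder of $P_\alpha$, and a generic $G\subseteq P_\alpha$ induces generic
filters $G_i=G\cap P_i$. They all give the same order $L$, to which Lemma
\ref{generic} applies. It follows that $R_i$ is always admissible in $V[G_i]$,
and doubly admissible when $i$ is even.

\begin{lem}\label{extend}
Let $i<\alpha\le\omega_3$ and $x\in W$. The conditions $q$ with
$x\in\dom(f_{q,i})$ are dense in $P_\alpha$. If $i$ is even, so are the
conditions $q$ with $x\in\ran(f_{q,i})$.
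\end{lem}

\begin{proof}
Let $p\in P_\alpha$ and $f=f_{p,i}$, and suppose $x\notin\dom(f)$. Work in
$V[G_i]$, where $p\rest i\in G_i$. We find $y\in R_i(x)$ such that
$g=f\cup\{(x,y)\}$ is increasing in $L$.

If $f=\emptyset$, any point of the nonempty set $R_i(x)$ will do. Otherwise
$\dom(f)\ret a_p\ret L$, so $x$ has a neighbor $z$ in $\dom(f)$. Say $z<x$;
the other case is symmetric. By Lemma \ref{generic}(c) there is $v>f(z)$ such
that $(f(z),v)$ misses $\ran(f)$. Since $f(z)\in\ran(R_i)$, this interval
contains some $y\in R_i(x)$. Then $y\notin\ran(f)$, and for $t\in\dom(f)$,
\[
t<x\iff t\le z\iff f(t)\le f(z)\iff f(t)<y.
\]
So $g$ is increasing.

Choose $r\le p\rest i$ in $G_i$ such that $x,y\in a_r$ and $r$ forces
$(x,y)\in\dot R_i$. By Lemma \ref{retract}(a,b), adding $g$ to $r$ at
coordinate $i$ gives a condition in $P_{i+1}$. It extends $p\rest(i+1)$, so it
has a common extension with $p$. This proves the first claim. For the second,
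argue in the same way with $f^{-1}$ and $R_i^{-1}$.
\end{proof}

Call a condition $q$ \emph{full} if $\dom(f_{q,i})=a_q$ for all $i\in s_q$,
and $\ran(f_{q,i})=a_q$ for all even $i\in s_q$. Fix a sufficiently large
regular cardinal $\theta$.

\begin{lem}\label{full}
Let $p\in P_\alpha$, and let $M\prec H_\theta$ be countable with
$p,P_\alpha\in M$. There is a full $q\le p$ such that $a_q$ has underlying set
$M\cap W$, and $q$ extends a member of $D\cap M$ for every dense
$D\subseteq P_\alpha$ in $M$. In particular, the full conditions are dense,
and $P_\alpha$ adds no $\omega$-sequences of elements of $V$.
\end{lem}

\begin{proof}
Choose $p=p_0\ge p_1\ge\cdots$ in $M$ meeting every dense set that belongs to
$M$. Let $a=\bigcup_n a_{p_n}$. Each $a_{p_n}$ is a retract of $a$ by Lemma
\ref{retract}(c). Define $q$ from $a$ and $\{p_n:n<\omega\}$ as in Lemma
\ref{union}.

Countable elements of $M$ are subsets of $M$, so $a\subseteq M$ and
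$s_q\subseteq M$. For each $x\in W$ the conditions $r$ with $x\in a_r$ are
dense, so $a$ has underlying set $M\cap W$. Let $i\in s_q$. As the union of a
chain of increasing maps, $f_{q,i}$ is an increasing partial map from $a$ to
$a$. For $x\in a$, the dense sets of Lemma \ref{extend} belong to $M$. Hence
$\dom(f_{q,i})=a$, and $\ran(f_{q,i})=a$ if $i$ is even. So (1) holds, and by
Lemma \ref{union} $q$ is a full condition below every $p_n$. Finally, if $M$
contains a name for an $\omega$-sequence of elements of $V$, then $q$ decides
all its values.
\end{proof}

\begin{lem}\label{cc}
For every $\alpha\le\omega_3$, the poset $P_\alpha$ has the $\aleph_2$-cc.
\end{lem}

\begin{proof}
We use induction on $\alpha$. By Lemma \ref{full} it suffices to find two
compatible members in any family of $\aleph_2$ full conditions. Thin the
family so that the sets $s_p$ form a $\Delta$-system with root $s$, and the
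underlying sets of the orders $a_p$ form a $\Delta$-system with root $e$. The
structures
\[
(a_p,\ <,\ (f_{p,i})_{i\in s},\ (x)_{x\in e})
\]
are countable and have the same countable language. By $\CH$ we may assume
that they are all isomorphic.

For $i\in s$, the poset $P_i$ preserves $\omega_1$ and, by induction, has the
$\aleph_2$-cc. So there is a set $B$ of size $\aleph_1$ such that $P_i$ forces
$\dot R_i(x)\cup\dot R_i^{-1}(x)\subseteq B$ whenever $i\in s$ and $x\in e$.
The sets $a_p\setminus e$ are pairwise disjoint, so we can fix $p$ in the
family with $a_p\cap B\subseteq e$. Let $i\in s$ and $x\in a_p$. By (2), if
one of $x$ and $f_{p,i}(x)$ is in $e$, then the other is in $B$. Therefore
\begin{equation}\tag{$*$}
x\in e\iff f_{p,i}(x)\in e.
\end{equation}

Let $q$ be another member of the family, and let $h:a_p\to a_q$ be an
isomorphism of the structures. Form $a\in Q$ from $a_p$ by inserting $h(x)$
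immediately after $x$, for each $x\in a_p\setminus e$. Thus $a$ is the ordered
sum of the blocks $\{x,h(x)\}$ for $x\in a_p$, and the block of $x$ is a
singleton exactly when $x\in e$. Both $a_p$ and $a_q$ are suborders of $a$
with one point in each block, so both are retracts of $a$.

Let $i\in s$, $x\in a_p$ and $y=f_{p,i}(x)$. Then $f_{q,i}(h(x))=h(y)$, and by
$(*)$ the blocks of $x$ and $y$ have the same size. Hence
$f_{p,i}\cup f_{q,i}$ is a function taking the block of $x$ increasingly onto
the block of $y$. It is therefore an increasing map of $a$ into $a$, which is
onto if $i$ is even. So (1) holds at each $i\in s$. At the other coordinates
(1) is automatic, since one of the two maps is empty. By Lemma \ref{union},
$p$ and $q$ are compatible.
\end{proof}

From now on, let $G\subseteq P_{\omega_3}$ be generic. By Lemmas \ref{full}
and \ref{cc}, the models $V$ and $V[G]$ have the same cardinals and the same
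countable subsets of $W$. By Lemma \ref{generic}, in $V[G]$ the order $L$
satisfies the hypotheses of Lemma \ref{slice} with $D=W_0$, and no countable
subset of $L$ has a limit point.

\begin{lem}\label{noA}
In $V[G]$, the space $L$ is Lindel\"of, and every uncountable $A\subseteq L$
contains a copy of $\omega_1$ or $\omega_1^*$.
\end{lem}

\begin{proof}
For the first claim it suffices to show that whenever $u,v:W\to W$ satisfy
$u(x)<x<v(x)$ for all $x$, countably many of the intervals $(u(x),v(x))$ cover
$L$. Let $p$ force that $\dot u,\dot v$ are such functions. Take $q\le p$ from
Lemma \ref{full}, with $\dot u,\dot v\in M$. For $x\in a_q$, the values
$\dot u(x)$ and $\dot v(x)$ are decided by a condition in $M$ which $q$
extends, so they lie in $M\cap W$. Thus $q$ forces that $a_q$ is a retract of
$L$ closed under $\dot u$ and $\dot v$. If $y\in L\setminus a_q$ has neighbor
$x$ in such a retract, then $u(x)<y<v(x)$. So $q$ forces that the intervals
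indexed by $a_q$ cover $L$.

It follows that an uncountable set $A$ has a limit point $x$. Suppose that $x$
is a limit of $A$ from below. No countable subset of $\{z\in A:z<x\}$
accumulates to $x$, so each has a strict upper bound in that set. We can
therefore choose an increasing $\omega_1$-sequence in $A$. If $x$ is a limit
from above, we get a decreasing one.
\end{proof}

\begin{lem}\label{maps}
In $V[G]$, every admissible relation $R$ includes an increasing map
$f:L\to L$. If $R$ is doubly admissible, it includes an automorphism of $L$.
\end{lem}

\begin{proof}
Let $\dot R$ be a name for $R$. In $V$, for each $w\in W\times W$ choose a
maximal antichain $A_w$ in the set of conditions forcing $w\in\dot R$. Let
$\tau=\{(w,p):p\in A_w\}$, so that $R=\tau[G]$. By Lemma \ref{cc},
$|\tau|\le\aleph_2$. Hence $\tau\in H_{\omega_3}$, and all the sets $A_w$ are
contained in a single $P_\alpha$ with $\alpha<\omega_3$. Choose $i\ge\alpha$
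with $\tau_i=\tau$, taking $i$ even if $R$ is doubly admissible and odd
otherwise. Then $R=\tau_i[G_i]$. Admissibility is absolute between $V[G_i]$
and $V[G]$, since they have the same cardinals. So $R_i=R$. By (1), (2) and
Lemma \ref{extend}, the map $f=\bigcup_{p\in G}f_{p,i}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In $V[G]$, let $K$ be the suborder $\bigcup\{W_\xi:\xi\text{ is even}\}$ of
$L$. By Lemma \ref{generic}(b), both $K$ and $K'=L\setminus K$ have $\aleph_2$
points in every interval of $L$. So $K$ is $\aleph_2$-dense, and its order
topology is the one inherited from $L$. Its countable subsets are closed, and
$W_0$ is a dense subset of size $\aleph_1$. Hence $K$ is a Kurepa line, and
for the same reasons so is every interval of $K$. By Lemma \ref{noA}, no
suborder of $K$ is Aronszajn.

Let $Y$ be a dense $\aleph_2$-dense suborder of $K$. Then $Y$ is dense in $L$,
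so every interval of $L$ includes a nonempty interval of $Y$, and thus
contains $\aleph_2$ points of $Y$. It also contains $\aleph_2$ points of
$Y'=L\setminus Y$, because $K'\subseteq Y'$. By Lemma \ref{slice}, partition
each of $K,K',Y,Y'$ into $\aleph_2$ pieces that are dense in $L$ and have size
at most $\aleph_1$. Let
\[
R=\bigcup_{\xi<\omega_2}
\bigl((K_\xi\times Y_\xi)\cup(K'_\xi\times Y'_\xi)\bigr).
\]
Each of the sets $R(x)$ and $R^{-1}(x)$ is one of the pieces, so $R$ is doubly
admissible. By Lemma \ref{maps} it includes an automorphism of $L$. This
automorphism maps $K$ into $Y$ and $K'$ into $Y'$, so it maps $K$ onto $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
We keep the same model and the same line $K$. It suffices to embed $L$ into an
arbitrary $Z\subseteq L$ of size $\aleph_2$.

Obtain $Z_0$ from $Z$ by removing every interval that has both end points in
$W_0$ and contains at most $\aleph_1$ points of $Z$. Then
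$|Z\setminus Z_0|\le\aleph_1$, and every interval meeting $Z_0$ contains
$\aleph_2$ points of $Z$. Let $X$ be the set of $z\in Z_0$ such that every
interval with end point $z$ meets $Z_0$. For $z\in Z_0\setminus X$, choose an
interval $I_z$ with end point $z$ that misses $Z_0$. The intervals $I_z$ lying
to the right of their points $z$ are pairwise disjoint, as are those lying to
the left, and each meets $W_0$. Hence $|Z\setminus X|\le\aleph_1$, and so $X$
is thick.

Partition $X$ as in Lemma \ref{slice}. The relation
$\bigcup_{\xi<\omega_2}(W_\xi\times X_\xi)$ is admissible and has range $X$.
By Lemma \ref{maps} it includes an increasing map from $L$ into
$X\subseteq Z$.
\end{proof}

\end{document}
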